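# The dynamical bulk limit of the GUE by gap comparison and time reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawamoto and Osada proved that the equilibrium GUE dynamics, rescaled at any point $\theta$ of the bulk, converge to Dyson's infinite model. The $N$-particle equations contain a drift $-\theta$ that is absent from the limit equation. We give a short proof whose only asymptotic input is the weak convergence of the eigenvalues to the sine process. It uses no estimates of $N$-particle correlation functions, no Dirichlet forms, and no uniqueness theorem for infinite systems. For every $\beta\ge1$, the same argument shows that reversible log-gas dynamics in convex potentials converge whenever their equilibrium laws have a translation-invariant limit of finite intensity.

## 1. Introduction

### 1.1 The theorem

Fix $|\theta|<\sqrt2$. Let $\mu^N_\theta$ be the law of the $N$-point configuration with density proportional to
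$$\prod_{k<l}|x_k-x_l|^2\prod_k e^{-(x_k+\theta N)^2/N}.$$
Let $\mu_\theta$ be the determinantal process with kernel $\sin(\sqrt{2-\theta^2}\,(x-y))/(\pi(x-y))$. The gradient diffusion associated with $\mu^N_\theta$ is
$$dX^{N,k}_t=dB^k_t+\sum_{l\ne k}\frac{dt}{X^{N,k}_t-X^{N,l}_t}-\frac{X^{N,k}_t}{N}\,dt-\theta\,dt,\qquad 1\le k\le N. \tag{1.1}$$
Dyson's infinite model, introduced by Spohn [Sp], is
$$dX^k_t=dB^k_t+\lim_{r\to\infty}\sum_{l:\ 0<|X^k_t-X^l_t|<r}\frac{dt}{X^k_t-X^l_t},\qquad k\in\mathbb N. \tag{1.2}$$

An *equilibrium solution* of (1.2) is a solution whose particles never meet and whose unlabelled configuration process is reversible with one-time law $\mu_\theta$. This is the solution considered in [KO19, §2]. It was constructed by Osada [O12, O13].

A *labelling* is a measurable map that lists the points of a configuration in some order. As in [KO19], let $\ell_N$ and $\ell$ be labellings such that, for every $m$,
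$$\text{the first $m$ coordinates of $\ell_N$ under $\mu_\theta^N$ converge in law to those of $\ell$ under $\mu_\theta$.} \tag{1.3}$$

**Theorem 1** (Kawamoto–Osada [KO19, Theorems 1.1 and 1.2]). *Assume (1.3). Let $X$ be an equilibrium solution of (1.2) with initial law $\mu_\theta\circ\ell^{-1}$.*

*(a) Let $X^N$ solve (1.1) with initial law $\mu^N_\theta\circ\ell_N^{-1}$. For every $m$,*
$$(X^{N,1},\dots,X^{N,m})\longrightarrow (X^1,\dots,X^m)\quad\text{in law in }C([0,\infty),\mathbb R^m).$$
*For $\theta\neq0$, the limit does not solve (1.2) with an added drift $-\theta\,dt$.*

*(b) Let $\widetilde X^N$ solve (1.1) without the term $-\theta\,dt$, with the same initial law. Then $(\widetilde X^{N,k})_{k\le m}$ converges in the same sense to $(X^k_t+\theta t)_{k\le m}$. These are the coordinates of the solution of (1.2) with an added drift $+\theta\,dt$.*

### 1.2 Earlier proofs and related results

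The proof in [KO19] controls the long-range part of the drift using Plancherel–Rotach asymptotics. It then applies the approximation theory of [KO18], the Dirichlet-form construction of [O12, O13], tail triviality of the sine process [OO], and the uniqueness theorem of [OT20].

Osada and Tanemura [OT16] treated $\theta=0$ using space-time correlation functions and the same uniqueness theorem. Kawamoto and Osada [KO22] later replaced the drift estimates by convergence of Dirichlet forms. That method covers many models. It requires locally uniform convergence of all correlation functions, a capacity condition, and again uniqueness for the limit equation.

Tsai [T] discovered the monotonicity of the gaps. For $\beta\ge1$ he used it to prove well-posedness, and convergence of finite truncations, for quantitatively regular initial data. Assiotis and Li [AL] extended this to regular approximating sequences that leave a residual drift. They also proved determinantal convergence theorems at $\beta=2$.

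### 1.3 What is new

We identify the limit without passing to the limit in the $N$-particle drift. The proof rests on three observations.

1. Removing the outer particles and the confining field can only widen a gap. So each gap is bounded by a quantity $G_k$ that depends only on the initial gaps and the noise.
2. On average, $G_k$ is no larger than the initial gap.
3. In a reversible system, the centre of mass of a long block of particles barely moves.

By 2 and 3, the inequalities in 1 must be equalities. This determines the paths up to a common translation, which 3 then fixes. The field, and with it the drift $-\theta$, plays no further role.

Observation 1 is Tsai's monotonicity, which we reprove. Maximal gaps and conservation of the mean spacing also appear in [T]. Observation 3 uses the forward–backward decomposition of Lyons and Zheng [LZ], a standard tool for tightness. Time reversal is also applied to the particle current in [OS]. To our knowledge, the resulting characterization (Proposition 6) and the general Theorem 2 are new.

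Sections 2–5 prove Theorem 1, together with uniqueness in law of the equilibrium solution. The statement of Theorem 1 presupposes that this solution exists. The appendix derives existence from our limit as well, so no result on infinite particle dynamics is imported.

Besides basic stochastic calculus and the Palm formula (3.3), the proof of Theorem 1 uses two classical facts.

- **(F1)** From distinct initial points, equation (1.1), and equation (3.1) below for $\beta\ge1$, have unique strong solutions. These neither collide nor explode. The diffusion (1.1) is reversible for $\mu^N_\theta$. See [RS] and [AGZ, §4.3].
- **(F2)** $\mu^N_\theta\to\mu_\theta$ weakly for the vague topology. See [AGZ, Ch. 3] or [VV].

## 2. A general statement

Fix $\beta\ge1$. A *configuration* is a nonempty locally finite subset of $\mathbb R$, identified with its counting measure. We number its points in increasing order, the negative ones by $\dots,-1,0$ and the others by $1,2,\dots$.

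A *system* consists of finitely or infinitely many random continuous paths $Y_i$. The paths never meet, form a configuration $\xi_t$ at every time, and are numbered as the points of $\xi_0$. They satisfy
$$Y_i(t)=Y_i(0)+B_i(t)+\int_0^t b(Y_i(s),\xi_s)\,ds,\qquad
b(x,\xi)=\frac\beta2\lim_{r\to\infty}\sum_{\substack{y\in\xi\\0<|x-y|<r}}\frac1{x-y}-v(x). \tag{2.1}$$
Here the field $v$ is a nonrandom nondecreasing function. The $(B_i)_{i\in\mathbb Z}$ are independent standard Brownian motions, independent of $\xi_0$. For unused indices we put $Y_i\equiv0$.

The limit in (2.1) must exist for almost every $s$, and the integral must converge absolutely. Nothing below changes if $r\to\infty$ only along a fixed sequence. This covers the $L^1_{\rm loc}$ interpretation of the sum in [KO19].

The system is *reversible* if $(\xi_{T-t})_{t\le T}$ and $(\xi_t)_{t\le T}$ have the same law for every $T$.

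Renumbering the Brownian motions according to the initial positions preserves their law and their independence of $\xi_0$. Hence the stationary solution of (1.1) is a reversible system with $\beta=2$ and $v(x)=x/N+\theta$. An equilibrium solution of (1.2) is a reversible system with $\beta=2$ and $v=0$.

From now on, $\mu$ is a translation-invariant law on configurations with finite intensity $\rho$. Almost surely, a sample of $\mu$ is unbounded in both directions and avoids any given point.

**Theorem 2.** *Let $(Y^N,B^N)$ be reversible systems, with arbitrary nondecreasing fields $v_N$, whose initial configurations converge in law to $\mu$. Then $(Y^N,B^N)$ converges in law in $C[0,\infty)^{\mathbb Z}\times C[0,\infty)^{\mathbb Z}$. The limit law depends only on $\beta$ and $\mu$.*

*In particular, taking a constant sequence, every reversible system with $\xi_0\sim\mu$ has this law.*

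## 3. Three lemmas

Write $g_k=Y_{k+1}-Y_k$ for the gaps. For a finite interval $\Lambda$ of particle indices, let $Z^\Lambda$ be the *free system* with the same initial points and the same noise:
$$dZ_i=dB_i+\frac\beta2\sum_{j\in\Lambda\setminus\{i\}}\frac{dt}{Z_i-Z_j},\qquad Z_i(0)=Y_i(0),\qquad i\in\Lambda. \tag{3.1}$$
Denote its gaps by $h^\Lambda_k=Z^\Lambda_{k+1}-Z^\Lambda_k$.

### 3.1 Free gaps are wider

**Lemma 3** (cf. [T]). *In any system, almost surely $g_k(t)\le h_k^\Lambda(t)$ for all $t\ge0$ whenever $k,k+1\in\Lambda$.*

*Proof.* A particle at distance $d>0$ from the interval $[Y_k,Y_{k+1}]$ contributes
$$\frac\beta2\left(\frac{\mathbf 1_{\{d+g_k<r\}}}{d+g_k}-\frac{\mathbf 1_{\{d<r\}}}{d}\right)\le0$$
to the truncated drift of $g_k$. The field contributes $v(Y_k)-v(Y_{k+1})\le 0$.

Discard the field and the particles outside $\Lambda$, and let $r\to\infty$. The drift of $g_k$ is then at most
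$$f_k(g)=\frac\beta{g_k}-\frac\beta2\sum_{j\in\Lambda\setminus\{k,k+1\}}\frac{g_k}{d_j(d_j+g_k)}. \tag{3.2}$$
Here $g$ is the vector of gaps within $\Lambda$, and $d_j$ is the distance from $Y_j$ to $[Y_k,Y_{k+1}]$. Each $d_j$ is a sum of gaps other than $g_k$. Therefore $f_k$ is nondecreasing in $g_l$ for every $l\ne k$.

The vector $h=h^\Lambda$ has drift exactly $f(h)$. The noise cancels in $g-h$, which is therefore absolutely continuous. At almost every time at which $g_k>h_k$,
$$(g_k-h_k)'\le f_k(g)-f_k(h)\le f_k(g\vee h)-f_k(h)\le K\sum_l(g_l-h_l)^+ .$$
The random Lipschitz constant $K$ is finite on each bounded time interval, because the finitely many gaps involved are continuous and positive. Since $g(0)=h(0)$, Gronwall's lemma gives $\sum_k(g_k-h_k)^+\equiv0$. ∎

### 3.2 Free gaps do not grow on average

Let $Y(0)$ enumerate a sample of $\mu$, and let $B$ be independent of it. Put $\omega=(g_k(0),B_k)_{k\in\mathbb Z}$, and let $\sigma$ be the index shift.

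We use the Palm law $\mathbb P^0$ of $\omega$; see [BB, Ch. 1]. It is $\sigma$-invariant. Under it, the gaps have mean $1/\rho$, and the $B_k$ are independent Brownian motions, independent of the gaps. For $F\in L^1(\mathbb P^0)$ and $a>0$,
$$\mathbb E\sum_{i:\,-a\le Y_i(0)<a}F(\sigma^i\omega)=2a\rho\,\mathbb E^0F. \tag{3.3}$$

Fix $t$, and define
$$G_k(t)=\inf_{\Lambda\ni k,k+1}h_k^\Lambda(t),\qquad \eta_k=G_k(t)-g_k(0).$$
These are measurable functions of $\omega$ alone, and $\eta_k(\omega)=\eta_0(\sigma^k\omega)$.

**Lemma 4.** *The variable $\eta_0$ is $\mathbb P^0$-integrable, and $\mathbb E^0\eta_0\le0$.*

*Proof.* Take $\Lambda=\{1,\dots,n\}$ and $U=Z^\Lambda-Z^\Lambda(0)$. By Itô's formula, the squared Euclidean norm $|U|^2$ has drift
$$n+\beta\sum_{i<j}\left(1-\frac{Z_j(0)-Z_i(0)}{Z_j-Z_i}\right)\le\beta n^2 .$$
Localization and Fatou's lemma give $\mathbb E^0|U(t)|^2\le\beta n^2t$.

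Since $\eta_k\le U_{k+1}(t)-U_k(t)$,
$$\sum_{k=1}^{n-1}k(n-k)\,\eta_k\le\sum_{i=1}^n(2i-n-1)\,U_i(t)\le n^{3/2}|U(t)|.$$
Each $\eta_k$ is bounded below by the integrable variable $-g_k(0)$, so we may take expectations. By stationarity,
$$\frac{n^3-n}{6}\,\mathbb E^0\eta_0\le\sqrt{\beta t}\;n^{5/2}.$$
Let $n\to\infty$. ∎

### 3.3 Reversible systems carry no current

Fix $T>0$. Let $S_L(a)$ be the sum of $Y_i(T)-Y_i(0)$ over the first $L$ particles that start in $[a,\infty)$. Put $S_L(a)=0$ if there are fewer than $L$ such particles. Let $\delta_a=\operatorname{dist}(a,\xi_0)$. Constants $C_T$ depend on $T$ only, not on the system.

**Lemma 5.** *In a reversible system there are a family $(B'_j)_{j\in\mathbb Z}$ of independent Brownian motions on $[0,T]$, a random integer $J$, and a variable $M\ge0$ with $\mathbb EM\le C_T$, such that for all particles $i$ and all $t\le T$,*
$$2\,\big(Y_i(t)-Y_i(0)\big)=B_i(t)+B'_{i-J}(t),\qquad \delta_0\,|J|^{1/3}\le M. \tag{3.4}$$
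*Moreover, for all $a\in\mathbb R$ and $L\ge1$,*
$$\mathbb E\Big(L^{-1/2}|S_L(a)|-\delta_a^{-1/2}\Big)^+\le C_T. \tag{3.5}$$

No independence between $B$, $B'$ and $J$ is claimed or used.

*Proof.* **Time reversal.** Order is preserved, so there is an integer $J$ such that each particle $i$ has number $i-J$ in $\xi_T$. Put $\widehat Y_{i-J}(t)=Y_i(T-t)$.

The paths can be recovered measurably from $(\xi_t)$, by following the nearest point along finer and finer time grids. By reversibility, $\widehat Y$ therefore has the same law as $Y$ on $[0,T]$.

Equation (2.1) expresses the noise as a function of the paths. The same function of $\widehat Y$ thus gives independent Brownian motions $\widehat B_j$. We add further independent ones at unused indices. By definition,
$$\widehat B_{i-J}(T-t)-\widehat B_{i-J}(T)=Y_i(t)-Y_i(0)+\int_0^tb(Y_i(s),\xi_s)\,ds .$$
Put $B'_j(t)=\widehat B_j(T-t)-\widehat B_j(T)$. These are again independent Brownian motions. Adding $B_i(t)$ to the last display cancels the drift and gives the identity in (3.4).

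**The bound on $J$.** Call $\{1,\dots,n\}$ and $\{1-n,\dots,0\}$ the blocks of size $n$. Let $M$ be the supremum, over all $n\geq1$ and both blocks $I$ of size $n$, of
$$n^{-2/3}\Big|\sum_{i\in I}B_i(T)\Big|\qquad\text{and}\qquad n^{-2/3}\Big|\sum_{i\in I}B'_i(T)\Big|.$$
Gaussian moments give $\mathbb EM^{12}\le C_T\sum_n n^{-2}$.

If $J>0$, the particles $1,\dots,J$ cross the origin leftwards. If $J<0$, the particles $J+1,\dots,0$ cross it rightwards. Each of them moves by at least $\delta_0$. Sum the identity in (3.4) at $t=T$ over these particles. Both Brownian sums run over blocks of size $|J|$, so
$$2\delta_0|J|\le2M|J|^{2/3}.$$
This proves the inequality in (3.4).

**Proof of (3.5).** A translate of a reversible system is a reversible system, so we may take $a=0$. The variables
$$\gamma=L^{-1/2}\sum_{i=1}^LB_i(T),\qquad \gamma_j=L^{-1/2}\sum_{i=1}^LB'_{i-j}(T)\quad(j\in\mathbb Z)$$
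all have law $N(0,T)$. By (3.4),
$$L^{-1/2}|S_L(0)|\le|\gamma|+|\gamma_J|\le|\gamma|+\sum_{j\in\mathbb Z}\big(|\gamma_j|-|j|^{1/12}\big)^++|J|^{1/12}.$$
By Gaussian tails, the first two terms on the right have expectation at most $C_T$. The last term is at most $(M/\delta_0)^{1/4}\le M^{1/2}+\delta_0^{-1/2}$. ∎

## 4. Proof of Theorem 2

The following characterization does not assume that $Y$ solves any equation.

**Proposition 6.** *Let $(Y_i)_{i\in\mathbb Z}$ be continuous processes such that $Y(0)$ enumerates a sample of $\mu$. Let $(B_i)$ be independent Brownian motions, independent of $Y(0)$. Suppose that for every $T>0$:*

- **(G)** *$g_k(T)\le G_k(T)$ almost surely, for all $k$;*
- **(C)** *there is $C<\infty$ such that $\mathbb E|S_L(a)|\le C\sqrt L$ for all $a$ and $L$.*

*Then $g_k(T)=G_k(T)$ almost surely. Moreover, with $\eta_k=G_k(T)-g_k(0)$,*
$$Y_i(T)=Y_i(0)-\lim_{L\to\infty}\sum_{k=0}^{L-1}\Big(1-\frac kL\Big)\eta_{i+k}\qquad\text{in probability.} \tag{4.1}$$
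*In particular, the law of $(Y,B)$ depends only on $\beta$ and $\mu$.*

*Proof.* Put $D_i=Y_i(T)-Y_i(0)$ and
$$e_k=G_k(T)-g_k(T)=\eta_k-(D_{k+1}-D_k).$$
By (G), $e_k\ge0$. Let $I_a=\{i:-a\le Y_i(0)<a\}$. Telescoping in $i$ gives
$$\sum_{k=0}^{L-1}\sum_{i\in I_a}e_{i+k}=\sum_{k=0}^{L-1}\sum_{i\in I_a}\eta_{i+k}-S_L(a)+S_L(-a).$$
By (3.3) and Lemma 4, the double sum on the right has nonpositive expectation. By (C), the left side therefore has expectation at most $2C\sqrt L$.

Let $a\to\infty$. Monotone convergence gives
$$L\;\mathbb E\sum_{i\in\mathbb Z}e_i\le2C\sqrt L .$$
Since $L$ is arbitrary, every $e_i$ vanishes almost surely.

It follows that $D_{k+1}-D_k=\eta_k$, and hence
$$\frac1L\sum_{l=1}^LD_{i+l}=D_i+\sum_{k=0}^{L-1}\Big(1-\frac kL\Big)\eta_{i+k}.$$
By (C) with $a=0$, the left side tends to $0$ in probability for $i=0$, and therefore for each fixed $i$. This proves (4.1). The right side of (4.1) is a function of $(Y(0),B)$, whose law is prescribed. ∎

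**Proof of Theorem 2.** *Tightness.* A sample of $\mu$ has no multiple points, avoids $0$, and is unbounded in both directions. Hence $(Y^N_i(0))_{i}$ converges in law to the enumeration of such a sample, and $1/\delta_0^N$ is tight.

By (3.4), $J^N$ is tight for each $T$. On the event $|J^N|\le n$, the displacement of particle $i$ is one of the finitely many processes $(B_i+B'_j)/2$ with $|j-i|\le n$. Each of these is tight, being the average of two Brownian motions. So $(Y^N,B^N)$ is tight.

*Identification.* Let $(Y,B)$ be a subsequential limit. By Skorokhod's theorem we may assume almost sure convergence. The pair $(Y(0),B)$ has the law required in Proposition 6.

Equation (3.1) is an ordinary differential equation for $Z-B$, and it is locally Lipschitz away from collisions. By (F1), its solution with data $(Y(0),B)$ has no collisions. The solutions with data $(Y^N(0),B^N)$ therefore converge to it locally uniformly. So Lemma 3 passes to the limit for each $\Lambda$, which gives (G).

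For fixed $a$, almost surely no $Y_i(0)$ equals $a$. Hence $S^N_L(a)\to S_L(a)$ and $\delta^N_a\to\delta_a>0$. By Fatou's lemma, (3.5) holds for $Y$. Also $\mathbb P(\delta_a\le\varepsilon)\le2\rho\varepsilon$, so $\sup_a\mathbb E\,\delta_a^{-1/2}<\infty$. This gives (C).

By Proposition 6, all subsequential limits have the same law, and this law depends only on $\beta$ and $\mu$. ∎

## 5. Proof of Theorem 1

**(a)** Let $Y^N$ be $X^N$ numbered in increasing order. By (F1), (F2) and Theorem 2, $Y^N$ converges in law to $X$ numbered in increasing order. It remains to restore the labels.

Let $s^N=\ell_N(\xi_0^N)$, padded with zeros. By (1.3), $(s^N,Y^N)$ is tight. Take a subsequential limit $(s,Y)$, realized almost surely. Then $s$ has law $\mu_\theta\circ\ell^{-1}$.

For $N\ge k$, the point $s^N_k$ is the initial position of one particle of $Y^N$. The points $Y_i(0)$ increase strictly from $-\infty$ to $\infty$, so the index of this particle is eventually constant. Thus $s_k\in\xi_0$, and $X^{N,k}$ converges to the path of $Y$ that starts at $s_k$.

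The configuration $\{s_k:k\in\mathbb N\}$ is contained in $\xi_0$ and has the same finite intensity. So the two coincide almost surely, and $s=\ell(\xi_0)$. Every subsequential limit of the labelled paths therefore has the law of $X$.

If $X$ also solved (1.2) with an added drift $-\theta\,dt$, its driving noise would be $B^k_t+\theta t$. This is not a standard Brownian motion unless $\theta=0$.

**(b)** The function $c_N(t)=\theta N(1-e^{-t/N})$ satisfies $c_N(0)=0$ and $c_N'=\theta-c_N/N$. Hence $X^{N,k}_t+c_N(t)$ solves (1.1) without the term $-\theta\,dt$, with the same initial data. By uniqueness for the finite equation, it has the law of $\widetilde X^N$. Since $c_N(t)\to\theta t$ locally uniformly, (b) follows from (a). ∎

**Remark.** The Gaussian $\beta$-ensembles converge in the bulk to the translation-invariant process $\mathrm{Sine}_\beta$ [VV]. Theorem 2 therefore gives path-space convergence of their stationary dynamics for every $\beta\ge1$. It also identifies the limit with any $\mathrm{Sine}_\beta$-reversible noncolliding solution of the infinite equation. We prove existence of such a solution only for $\beta=2$.

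## Appendix. Existence of the equilibrium solution

This appendix is not used above. It replaces the existence theorem of [O12, O13].

Let $\beta=2$ and $\mu=\mu_\theta$. Let $(Y,B)$ be the limit of the systems (1.1) given by Theorem 2. We show that it is a reversible system with $v=0$. Relabelling by $\ell$ then gives an equilibrium solution. By (4.1), $Y$ is adapted to the filtration generated by $Y(0)$ and $B$, so this solution is strong.

We use the following standard facts [So, ST].

- The sine process is ergodic under translations.
- Under its Palm measure, the points other than $0$ form a determinantal process with a Hermitian kernel. In particular, the variance of each count is at most its mean.
- The intensity of these points is even and at most $C\min(1,y^2)$.

**Step 1: reversibility.** Fix $T$, and pass to a subsequence along which the variables $J$ and $B'$ of Lemma 5 converge jointly with the paths. In the limit, the identity in (3.4) holds, and $(Y_{i+J}(T-\cdot))_i$ has the law of $(Y_i)_i$ on $[0,T]$. So $\xi_t=\sum_i\delta_{Y_i(t)}$ is reversible and has law $\mu$ at each time.

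By (3.4) and the Borel–Cantelli lemma, $\sup_{t\le T}|Y_i(t)-Y_i(0)|=o(|i|)$. Since $Y_i(0)/i\to1/\rho$, the measure $\xi_t$ is locally finite at all times.

**Step 2: integrability.** Under the Palm measure, $\sum_{y\ne0}y^{-2}$ has finite mean. Put $Q(r)=\xi([1,r))-\xi((-r,-1])$. The variance bound gives $\mathbb E^0|Q(r)|\le C\sqrt r$, and the ergodic theorem gives $Q(r)/r\to0$ almost surely. Since
$$\sum_{1\le|y|<r}\frac1y=\frac{Q(r)}r+\int_1^r\frac{Q(u)}{u^2}\,du,$$
the drift $b(0,\xi)$ exists almost surely and is integrable under the Palm measure.

Write $b_i=b(Y_i,\xi)$ and $q_i=\sum_{j\ne i}(Y_i-Y_j)^{-2}$. By the Palm formula at each time, for every $R$,
$$\mathbb E\int_0^T\sum_{i:\,|Y_i(s)|<R}\big(|b_i|+q_i\big)\,ds<\infty.$$
Each path is bounded on $[0,T]$, so almost surely
$$\int_0^T\big(|b_i|+q_i\big)\,ds<\infty\qquad\text{for all }i. \tag{A.1}$$

**Step 3: the gap equations.** Apply Lemma 3 to the free systems themselves. It shows that $h_k^{[-n,n]}$ decreases to $G_k$ as $n\to\infty$. By Proposition 6, $G_k=g_k$ almost surely at each fixed time, and hence at almost every time.

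In the drift (3.2) of $h_k^{[-n,n]}$, the first term is at most $2/g_k\le 2(1+q_k)$. The $j$th summand is at most $K d_j^{-2}$, where $d_j$ is computed from $Y$ and the random constant $K$ bounds these free gaps on $[0,T]$. Also $\sum_jd_j^{-2}\le q_k+q_{k+1}$. Dominated convergence and (A.1) now give
$$dg_k=d(B_{k+1}-B_k)+\Big(\frac2{g_k}-\sum_{j\ne k,k+1}\frac{g_k}{d_j(d_j+g_k)}\Big)dt. \tag{A.2}$$
The drift in (A.2) equals $b_{k+1}-b_k$. Indeed, the two truncation windows differ by $o(r)$ particles, each contributing $O(1/r)$.

Before the first zero of $g_k$, apply Itô's formula to $\log g_k$. Its drift and its quadratic-variation density are bounded in absolute value by $C(q_k+q_{k+1})$. By (A.1), $\log g_k$ cannot diverge in finite time. So the particles never meet.

**Step 4: the common translation.** By (A.2),
$$A(t)=Y_i(t)-Y_i(0)-B_i(t)-\int_0^tb_i\,ds$$
does not depend on $i$. By Proposition 6, $A(t)$ is therefore a shift-invariant function of $\omega$.

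The law $\mathbb P^0$ is ergodic, being the product of an ergodic gap sequence and an i.i.d. sequence. The law of $\omega$ has the positive density $\rho g_0(0)$ with respect to $\mathbb P^0$ [BB, Ch. 1]. Hence $A(t)$ is almost surely constant.

Finally, $(-Y_{1-i},-B_{1-i})_i$ is the limit of the reflected finite systems. Since $\mu$ is reflection invariant, Theorem 2 shows that it has the same law as $(Y,B)$. Reflection changes the sign of $A(t)$, so $A(t)=0$ almost surely. By continuity $A\equiv0$, which is (2.1) with $v=0$. ∎
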